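\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\re}{Re}
\let\phi=\varphi

\title{\bf Approximation numbers of composition operators\\ and pluricapacity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the estimates of Li, Queff\'elec and Rodr\'{\i}guez-Piazza relating the approximation numbers of a composition operator on $H^2(\Omega)$ to the Monge-Amp\`ere capacity of the range of its symbol. No theorem on Kolmogorov widths is used: both estimates come from counting dimensions in a weighted Bergman space. The upper estimate holds on every bounded hyperconvex domain, and the lower one on every strictly hyperconvex domain. An example shows that the lower estimate can fail on strongly regular Runge domains, for which it was first stated.

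\medskip
\noindent\emph{MSC 2020 numbers} -- \emph{Primary}: 47B33 -- \emph{Secondary}: 32A25 -- 32A35 -- 32U20 -- 47B06

\section{Introduction}

Let $\phi$ be an analytic self-map of the unit disk $\D$ with relatively compact range, and let $C_\phi f=f\circ\phi$ for $f\in H^2(\D)$. Li, Queff\'elec and Rodr\'{\i}guez-Piazza showed in \cite{LQR1} that the $n$-th root of the approximation number $a_n(C_\phi)$ tends to $\e^{-1/c}$, where $c$ is the Green capacity of $\phi(\D)$.

In \cite{LQR}, they turned to domains $\Omega\subset\C^N$, where the relevant quantities are:
\[
\beta_N^-(C_\phi)=\liminf_{n\to\infty}\,[a_{n^N}(C_\phi)]^{1/n},\qquad
\beta_N^+(C_\phi)=\limsup_{n\to\infty}\,[a_{n^N}(C_\phi)]^{1/n},
\]
and, with $\capa$ denoting the Monge-Amp\`ere capacity in $\Omega$:
\[
\Gamma_N(X)=\exp\bigg[-2\pi\Big(\frac{N!}{\capa(X)}\Big)^{1/N}\bigg].
\]
Their main result is that, for $\phi$ non-degenerate with $\phi(\Omega)\Subset\Omega$:
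\begin{equation}\label{main}
\Gamma_N[\phi(\Omega)]\le\beta_N^-(C_\phi)\le\beta_N^+(C_\phi)\le\Gamma_N\big[\overline{\phi(\Omega)}\big],
\end{equation}
on a class of bounded symmetric domains containing the ball and the polydisk (\cite[Corollary~4.8]{LQR}).

They deduce \eqref{main} from the asymptotics of the Kolmogorov widths of the unit ball of $H^\infty(\Omega)$ in $\mathcal C(K)$. This is the hard part, and we know of three proofs of it. The first combines the work of Zakharyuta \cite{Zak} with Nivoche's approximation of extremal functions by multipole Green functions \cite{Niv}. The second, by Bandtlow and Nivoche \cite{BN}, obtains the lower bound from the concentration of the eigenvalues of Toeplitz operators, using Bergman kernel asymptotics on and off the diagonal; its upper bound uses the Bergman-Weil formula and an exhaustion by special analytic polyhedra. The third, by Finski \cite{Fin}, treats the equivalent problem of entropy. It passes to polynomials on an affine manifold, applies the Berman-Boucksom theorem on volumes of unit balls, and identifies the capacity as a limit of Monge-Amp\`ere energies.

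We prove \eqref{main} directly. From \cite{BN} we borrow the idea of using Bergman spaces with weights $\e^{-2tv}$, $t\to\infty$. It is remarked there that this method does not seem to give sharp upper bounds. Our observation is that it gives both bounds, by the same few lines, once it is applied to the spectral subspaces of $|C_\phi|$. The dimension of a subspace is the integral of its Bergman function, and the inequality which defines a spectral subspace makes that function exponentially small on the appropriate set. Thus only the leading term of the Bergman kernel on the diagonal is needed, and we include its short classical proof. Apart from that, we use H\"ormander's $L^2$ estimate and textbook properties of the capacity. There are no analytic polyhedra, off-diagonal estimates or algebraic approximations. The regular sets, polynomial hulls, boundary values and monomial expansions used in \cite{LQR} also disappear.

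The upper bound is obtained on all bounded hyperconvex domains, without the Reinhardt assumptions of \cite[Theorem~4.7]{LQR}. The lower bound is obtained on all strictly hyperconvex domains. Hence \eqref{main} holds on every domain for which it is asserted in \cite{LQR}, and on many more.

One statement of \cite{LQR} is not recovered, because it is false as it stands. In \cite[Theorem~4.3]{LQR}, the lower bound alone is stated for all ``strongly regular'' bounded hyperconvex Runge domains. Its proof quotes the theorem on widths without the assumption of strict hyperconvexity (compare \cite[Theorem~1.1]{BN}). We give a counterexample in Section~\ref{sec:ex}, which plays no part in the proof of \eqref{main}.

\section{Notations and background}

\subsection{Complex analysis}

We write \emph{psh} for plurisubharmonic, $\lambda$ for the Lebesgue measure, and $dd^c=2i\partial\bar\partial$. Thus $(dd^cv)^N=4^NN!\det(v_{j\bar k})\,d\lambda$ for smooth $v$. We set:
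\[
c_N=\frac1{(2\pi)^NN!}\,,\qquad\text{so that}\qquad
\Gamma_N(X)=\exp\big[-(c_N\capa(X))^{-1/N}\big].
\]
The letter $C$ denotes constants which may change at each occurrence.

Throughout, $\Omega\subset\C^N$ is a bounded \emph{hyperconvex} domain containing $0$; that is, it has a continuous psh exhaustion function with values in $(-\infty,0)$. It is \emph{strictly hyperconvex} if $\Omega=\{\rho<0\}$ for a continuous psh exhaustion function $\rho\colon U\to(-\infty,1)$ of a bounded domain $U$. The open sets $\{\rho<c\}$, $0<c<1$, are then pseudoconvex, contain $\overline\Omega$, and are relatively compact in $U$.

Bounded convex domains (hence bounded symmetric domains) and bounded hyperconvex complete Reinhardt domains are strictly hyperconvex. Indeed, their Minkowski functional $j$ is continuous and psh, and we can take $\rho=j-1$ on $U=2\Omega$.

We use H\"ormander's estimate in the following form (\cite[Lemma~4.4.1]{Hor}). Let $D$ be a pseudoconvex open set, and let $\Phi\in\mathcal C^2(D)$ satisfy $\sum\Phi_{j\bar k}h_j\bar h_k\ge c|h|^2$, with $c>0$. For every $\bar\partial$-closed $(0,1)$-form $\alpha$ in $L^2(D,\e^{-\Phi})$, there is a function $\xi$ such that:
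\begin{equation}\label{hor}
\bar\partial\xi=\alpha\qquad\text{and}\qquad
\int_D|\xi|^2\e^{-\Phi}\,d\lambda\le\frac2c\int_D|\alpha|^2\e^{-\Phi}\,d\lambda .
\end{equation}

\subsection{Hardy spaces and composition operators}

As in \cite{LQR}, $H^2(\Omega)$ is the Poletsky-Stessin Hardy space \cite{PS} associated with the pluricomplex Green function with pole $0$. On the ball and the polydisk, it is the usual Hardy space. Its definition is recalled in Section~\ref{sec:ex}. Until then, we only need to know that it is a Hilbert space of holomorphic functions, containing $H^\infty(\Omega)$, and that:
\begin{equation}\label{hardy}
\|f\|_{H^2}\le\sup_\Omega|f|,\qquad\qquad
\sup_G|f|\le C_G\|f\|_{H^2}\quad\text{for }G\Subset\Omega .
\end{equation}

Let $\phi\colon\Omega\to\Omega$ be holomorphic, with $\phi(\Omega)\Subset\Omega$. By \eqref{hardy} and Montel's theorem, $C_\phi$ is a compact operator on $H^2(\Omega)$. The map $\phi$ is \emph{non-degenerate} if its Jacobian does not vanish identically.

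\subsection{Approximation numbers}

The numbers $a_n(C_\phi)=\inf\{\|C_\phi-R\|\,;\ \operatorname{rank}R<n\}$ are the singular values of $C_\phi$. For $t>0$, let $\nu(t)$ be the number of those which exceed $\e^{-t}$, and let $E_t$ be the span of the corresponding eigenvectors of $|C_\phi|$. Then $\dim E_t=\nu(t)$ and:
\begin{equation}\label{split}
\|C_\phi f\|_{H^2}\ge\e^{-t}\|f\|_{H^2}\ \text{ on }E_t,\qquad
\|C_\phi f\|_{H^2}\le\e^{-t}\|f\|_{H^2}\ \text{ on }E_t^\perp .
\end{equation}
For $s>0$, the inequality $[a_{n^N}(C_\phi)]^{1/n}>\e^{-s}$ means that $\nu(sn)\ge n^N$. Hence, for $0\le\tau\le\infty$:
\begin{equation}\label{convert}
\begin{aligned}
\liminf_{t\to\infty}t^{-N}\nu(t)\ge\tau&\quad\Longrightarrow\quad\beta_N^-(C_\phi)\ge\exp(-\tau^{-1/N}),\\
\limsup_{t\to\infty}t^{-N}\nu(t)\le\tau&\quad\Longrightarrow\quad\beta_N^+(C_\phi)\le\exp(-\tau^{-1/N}).
\end{aligned}
\end{equation}

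\section{Pluripotential theory}

\subsection{Monge-Amp\`ere capacity}

The capacity of a Borel set $X\subset\Omega$, which coincides with its outer capacity, is:
\[
\capa(X)=\sup\Big\{\int_X(dd^cu)^N\,;\ u\text{ psh on }\Omega,\ -1\le u\le0\Big\}.
\]
We need three standard facts from \cite{BT} (see also \cite[Chapters~3 and~4]{Kli}).

\begin{itemize}
\item[(P1)] On locally bounded psh functions, $u\mapsto(dd^cu)^N$ is weakly continuous along decreasing sequences, and these measures do not charge pluripolar sets.
\item[(P2)] The relative extremal function $u$ of an open set $O\Subset\Omega$ is psh on $\Omega$, takes its values in $[-1,0]$, equals $-1$ on $O$, tends to $0$ at $\partial\Omega$, and satisfies $\int_\Omega(dd^cu)^N=\capa(O)$.
\item[(P3)] If $K\subset\Omega$ is compact, then $\capa(K)=\inf\{\capa(O)\,;\ K\subset O\Subset\Omega,\ O\text{ open}\}$.
\end{itemize}

For a bounded psh function $\psi$, we set $\psi_\eta=\psi*\theta_\eta+\eta|z|^2$, where $\theta_\eta$ is the usual radial mollifier. Near any given compact subset of the domain of $\psi$, and for small $\eta$, the functions $\psi_\eta$ are smooth and strictly psh, and they decrease to $\psi$ as $\eta\downarrow0$. By (P1), for $\omega$ open and relatively compact, and $L$ compact:
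\begin{equation}\label{weak}
\liminf_{\eta\to0}\int_\omega(dd^c\psi_\eta)^N\ge\int_\omega(dd^c\psi)^N,\qquad
\limsup_{\eta\to0}\int_L(dd^c\psi_\eta)^N\le\int_L(dd^c\psi)^N .
\end{equation}

\subsection{Bergman functions}\label{sec:berg}

Let $D$ be a bounded pseudoconvex open set, and let $v$ be smooth and strictly psh near $\overline D$. For $t>0$, let $A_t$ be the Hilbert space of holomorphic functions on $D$ such that:
\[
\|f\|_t^2=\int_D|f|^2\e^{-2tv}\,d\lambda<\infty .
\]
If $X\Subset Y\subset D$, with $Y$ open, and if $f\in L^2(D)$ is holomorphic on $Y$, the mean value inequality gives:
\begin{equation}\label{mean}
\sup_X|f|\le C_{X,Y}\,\exp\big(t\sup_Yv\big)\,\|f\|_t .
\end{equation}
The \emph{Bergman function} of a closed subspace $F\subset A_t$, with orthonormal basis $(f_j)$, is:
\[
B_F(a)=\sum_j|f_j(a)|^2\e^{-2tv(a)}=\sup_{f\in F,\ \|f\|_t\le1}|f(a)|^2\e^{-2tv(a)} .
\]
Writing $B_t$ for $B_{A_t}$, we read on the first expression that:
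\begin{equation}\label{dim}
\int_DB_F\,d\lambda=\dim F\qquad\text{and}\qquad B_t=B_F+B_{F^\perp}.
\end{equation}

The next lemma is classical (see \cite{Eng} for much more precise results). In its proof, the upper estimate is the mean value argument of Berman and Berndtsson (see \cite[Section~2]{Ber}), and the lower one is the peak function method (see \cite{Tian}).

\begin{lemma}\label{bergman}
For every Borel set $X\Subset D$:
\[
\lim_{t\to\infty}t^{-N}\int_XB_t\,d\lambda=c_N\int_X(dd^cv)^N .
\]
\end{lemma}

\begin{proof}
By Taylor's formula, uniformly for $a\in X$:
\[
v(a+h)=\re q(h)+Q(h)+O(|h|^3),
\]
where $q$ is a holomorphic polynomial with $q(0)=v(a)$, and $Q(h)=\sum v_{j\bar k}(a)h_j\bar h_k$. We have $Q(h)\ge2m|h|^2$, with $m>0$ independent of $a\in D$. Let:
\[
I(a)=\int_{\C^N}\e^{-2Q}\,d\lambda=\frac{(\pi/2)^N}{\det(v_{j\bar k}(a))}\,\cdot
\]
Then $c_N(dd^cv)^N=d\lambda/I$. So it suffices to show that $t^{-N}B_t\to1/I$ pointwise and boundedly on $X$.

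\emph{Upper estimate.} Let $f\in A_t$. The form $Q$ is constant on each circle $\{\zeta h\,;\ |\zeta|=1\}$. Applying the mean value inequality to $|f(a+h)\e^{-tq(h)}|^2$ on these circles, we get, for large $t$:
\begin{align*}
|f(a)|^2\e^{-2tv(a)}\int_{|h|<t^{-2/5}}\e^{-2tQ}\,d\lambda
&\le\int_{|h|<t^{-2/5}}|f(a+h)|^2\e^{-2t(\re q+Q)}\,d\lambda\\
&\le\exp(Ct^{-1/5})\,\|f\|_t^2 .
\end{align*}
The integral on the left equals $t^{-N}\int_{|h|<t^{1/10}}\e^{-2Q}\,d\lambda$. Hence $t^{-N}B_t\le(1+o(1))/I$, uniformly on $X$.

\emph{Lower estimate.} Fix $a\in X$, and $r>0$ so small that $a+h\in D$ and $v(a+h)-\re q(h)\ge m|h|^2$ for $|h|\le2r$. Let $\chi$ be smooth, supported in $\{|h|<2r\}$ and equal to $1$ for $|h|\le r$, and set $p(a+h)=\chi(h)\,\e^{tq(h)}$. The change of variables $h\mapsto h/\sqrt t$ and dominated convergence give $t^N\|p\|_t^2\to I(a)$. Moreover $\|\bar\partial p\|_t=O(\e^{-mr^2t})$, since $\bar\partial p$ vanishes for $|h|<r$.

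By \eqref{hor} with $\Phi=2tv$, there is $\xi$ with $\bar\partial\xi=\bar\partial p$ and $\|\xi\|_t=O(\e^{-mr^2t})$. It is holomorphic for $|h|<r$. Applying \eqref{mean} on a small ball around $a$ where $v\le v(a)+mr^2/2$, we get $\xi(a)\e^{-tv(a)}\to0$. Thus $f=p-\xi\in A_t$ satisfies $f(a)\e^{-tv(a)}\to1$ and $t^N\|f\|_t^2\to I(a)$. Hence $\liminf t^{-N}B_t(a)\ge1/I(a)$.
\end{proof}

\section{The spectral radius type formula}

In each of the next two proofs, we first choose a pair $(D,v)$ as in Section~\ref{sec:berg}, and then count dimensions with \eqref{dim}. The constants $C$ never depend on $t$ or $f$.

\subsection{Minoration}

\begin{theorem}\label{mino}
Let $\Omega$ be strictly hyperconvex, and let $\phi\colon\Omega\to\Omega$ be holomorphic and non-degenerate, with $\phi(\Omega)\Subset\Omega$. Then:
\[
\beta_N^-(C_\phi)\ge\Gamma_N[\phi(\Omega)].
\]
\end{theorem}

\begin{proof}
Let $Z$ be the zero set of the Jacobian of $\phi$, and let $G\Subset\Omega\setminus Z$ be open. Then $\omega=\phi(G)$ is open and relatively compact in $\Omega$. Fix a psh function $u\colon\Omega\to[-1,0]$ and $0<\eps<1/3$.

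\emph{The weight.} Write $\Omega=\{\rho<0\}\subset U$, and take $M\ge1$ such that $M\rho\le-1$ on $\omega$. Set:
\[
\psi=\max\big((1-3\eps)u-\eps,\ M\rho\big)\ \text{ on }\Omega,\qquad\psi=M\rho\ \text{ on }U\setminus\Omega .
\]
This function is psh on $U$, since it equals $M\rho$ on the open set $\{M\rho>-\eps\}$. It equals $(1-3\eps)u-\eps$ on $\omega$. Let $D=\{M\rho<\eps/2\}$ and $v=\psi_\eta$. As $-1+2\eps\le\psi\le\eps/2$ on $\overline D$, we have, for small $\eta$:
\[
-1+2\eps\le v\le\eps\quad\text{on }D.
\]

\emph{The count.} Since $\Omega\Subset D$, restriction maps $A_t$ continuously into $H^2(\Omega)$. The closed subspace $F=\{f\in A_t\,;\ f|_\Omega\in E_t^\perp\}$ has codimension at most $\nu(t)$. For $f\in F$, we get from \eqref{hardy}, \eqref{split} and \eqref{mean}:
\[
\sup_\omega|f|\le C\|C_\phi f\|_{H^2}\le C\e^{-t}\|f\|_{H^2}\le C\e^{-t}\sup_\Omega|f|\le C\e^{-(1-\eps)t}\|f\|_t .
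\]
As $v\ge-1+2\eps$, it follows that $B_F\le C\e^{-2\eps t}$ on $\omega$. By \eqref{dim}:
\[
\int_\omega B_t\,d\lambda\le\dim F^\perp+\int_\omega B_F\,d\lambda\le\nu(t)+o(1).
\]
Lemma~\ref{bergman} now gives $\liminf t^{-N}\nu(t)\ge c_N\int_\omega(dd^c\psi_\eta)^N$. We let $\eta\to0$, using \eqref{weak}, then $\eps\to0$, and finally let $G$ increase to $\Omega\setminus Z$. This yields:
\[
\liminf_{t\to\infty}t^{-N}\nu(t)\ge c_N\int_{\phi(\Omega\setminus Z)}(dd^cu)^N .
\]
The analytic set $Z$ is a countable union of complex manifolds of dimension $<N$ on which $\phi$ has constant rank. So $\phi(Z)$ is a countable union of submanifolds of dimension $<N$, and is pluripolar. By (P1), the last integral is therefore the integral over $\phi(\Omega)$. We take the supremum over $u$ and apply \eqref{convert}.
\end{proof}

\subsection{Majorization}

\begin{theorem}\label{majo}
Let $\Omega$ be a bounded hyperconvex domain, and let $\phi\colon\Omega\to\Omega$ be holomorphic, with range contained in a compact set $K\subset\Omega$. Then:
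\[
\beta_N^+(C_\phi)\le\Gamma_N(K).
\]
\end{theorem}

\begin{proof}
Fix $\eps>0$ and open sets $\omega$, $O$ with $K\subset\omega\Subset O\Subset\Omega$.

\emph{The weight.} Let $\psi=(1+3\eps)u$, where $u$ is the relative extremal function of $O$. By (P2), there is a compact set $L$, with $O\subset L\subset\Omega$, outside which $\psi\ge-\eps$. Let $D$ be a pseudoconvex open set with $L\subset D\Subset\Omega$ (a sublevel set of an exhaustion function), and let $v=\psi_\eta$. For small $\eta$:
\[
v\le-1-2\eps\ \text{ on }\omega,\qquad v\ge-\eps\ \text{ on }D\setminus L .
\]

\emph{The count.} Restriction to $D$ maps $E_t$ injectively onto a subspace $F$ of $A_t$. For $f\in E_t$, we get from \eqref{hardy}, \eqref{split} and \eqref{mean}:
\[
\sup_D|f|\le C\|f\|_{H^2}\le C\e^t\|C_\phi f\|_{H^2}\le C\e^t\sup_K|f|\le C\e^{-2\eps t}\|f\|_t .
\]
It follows that $B_F\le C\e^{-2\eps t}$ on $D\setminus L$. By \eqref{dim}:
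\[
\nu(t)=\int_DB_F\,d\lambda\le\int_LB_t\,d\lambda+o(1).
\]
Lemma~\ref{bergman} now gives $\limsup t^{-N}\nu(t)\le c_N\int_L(dd^c\psi_\eta)^N$. Letting $\eta\to0$, we obtain from \eqref{weak} and (P2):
\[
\limsup_{t\to\infty}t^{-N}\nu(t)\le c_N(1+3\eps)^N\capa(O).
\]
We let $\eps\to0$, take the infimum over $O$ by (P3), and apply \eqref{convert}.
\end{proof}

\subsection{Equality and consequences}

Together, Theorems~\ref{mino} and~\ref{majo} give the announced result.

\begin{corollary}
Let $\Omega$ be strictly hyperconvex, for instance a bounded symmetric domain or a bounded hyperconvex complete Reinhardt domain. Then \eqref{main} holds for every non-degenerate holomorphic map $\phi\colon\Omega\to\Omega$ with $\phi(\Omega)\Subset\Omega$. If $\phi(\Omega)$ and its closure have the same capacity, then $[a_{n^N}(C_\phi)]^{1/n}\to\Gamma_N[\phi(\Omega)]$.
\end{corollary}

\noindent{\bf Remark.} In Theorem~\ref{mino}, the assumption $\phi(\Omega)\Subset\Omega$ only served to make $C_\phi$ compact. If $C_\phi$ is bounded but not compact, then $\beta_N^-(C_\phi)=1$. So the lower bound holds for every non-degenerate $\phi$ such that $C_\phi$ is bounded. In particular, $\capa[\phi(\Omega)]=\infty$ forces $\beta_N^-(C_\phi)=1$. At the other extreme, Theorem~\ref{majo} gives $\beta_N^+(C_\phi)=0$ when $K$ is pluripolar. This recovers two consequences drawn in \cite[Section~4.4]{LQR}.

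\section{A counterexample on a Runge domain}\label{sec:ex}

In \cite{LQR}, a hyperconvex domain is called \emph{strongly regular} if, for some continuous psh exhaustion function, the closures of the sublevel sets are regular. Here a compact set is regular if its regularized relative extremal function equals $-1$ on its polynomial hull. We show that, in Theorem~\ref{mino}, strict hyperconvexity cannot be replaced by this condition and the Runge property.

\begin{proposition}\label{counter}
There are a strongly regular bounded hyperconvex Runge domain $\Omega\subset\C^2$ and non-degenerate holomorphic maps $\phi_s\colon\Omega\to\Omega$, $0<s<1$, with $\phi_s(\Omega)\Subset\Omega$, such that:
\[
\beta_2^+(C_{\phi_s})\le\frac34\ \text{ for all }s,\qquad\text{whereas}\qquad\lim_{s\to1}\Gamma_2[\phi_s(\Omega)]=1 .
\]
\end{proposition}

The domain is a variant of Sibony's Hartogs domain \cite{Sib}, on which all bounded holomorphic functions extend to a larger domain. To obtain the same phenomenon for $H^2(\Omega)$, we need an estimate for point evaluations.

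For a negative continuous psh exhaustion function $u$ and $r<0$, Demailly \cite{Dem} introduced the measure $\mu_{u,r}=(dd^c\max(u,r))^N-\mathbf 1_{\{u\ge r\}}(dd^cu)^N$. His Lelong-Jensen formula implies that, for $f$ holomorphic:
\begin{equation}\label{LJ}
\int_{\{u<r\}}|f|^2(dd^cu)^N\le\int|f|^2\,d\mu_{u,r}.
\end{equation}
The pluricomplex Green function $g\colon\Omega\to[-\infty,0)$ with pole $0$ is a continuous psh exhaustion function (\cite{Dem}), and by definition $\|f\|_{H^2}^2=(2\pi)^{-N}\sup_{r<0}\int|f|^2\,d\mu_{g,r}$.

\begin{lemma}\label{eval}
Let $\Omega\subset\D^2$ and $\gamma>0$. If the closed ball with center $b$ and radius $\delta$ lies in $\{g<-\gamma\}$, then $|f(b)|\le\gamma^{-1}\log(4/\delta)\,\|f\|_{H^2}$ for all $f\in H^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $M=\gamma^{-1}\log(4/\delta)$, $\ell(x)=\log\big(\max(|x-b|,\delta)/4\big)$ and $u=\max(Mg,\ell)$. Near the closed ball we have $u=\ell$, and $(dd^c\ell)^2$ is $(2\pi)^2$ times the normalized area measure of the sphere $|x-b|=\delta$. On the other hand $\ell<\log(3/4)$ on $\Omega$, so $\mu_{u,r}=M^2\mu_{g,r/M}$ for $r>\log(3/4)$. The mean value inequality and \eqref{LJ} give $|f(b)|^2\le M^2\|f\|_{H^2}^2$.
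\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
\emph{The domain.} For $n\ge4$, let $S_n=\{(1-2/n)\zeta\,;\ \zeta^{2^n}=1\}$ and $\delta_n=16^{-4^n}$. For $z\in\D$, set:
\[
V(z)=\max\Big(0,\ \log16+\sum_{n\ge4}4^{-n}\sum_{a\in S_n}\log\frac{|z-a|}2\Big).
\]
The terms of the series are negative, and on each compact subset of $\D$ the $n$-th one is $O(2^{-n})$ for large $n$. So $V$ is continuous and subharmonic, $0\le V\le\log16$, and $V(z)=0$ when $\operatorname{dist}(z,S_n)\le\delta_n$. For $|z|<1/4$ we have $V\ge\log16-\frac18\log8>\log12$; hence $V$ is harmonic there, say $V=\re k$ with $k$ holomorphic. Let:
\[
\Omega=\{(z,w)\,;\ |z|<1,\ |w|<\e^{-V(z)}\},\qquad\text{so that}\quad\D\times\tfrac1{16}\D\subset\Omega\subset\D^2 .
\]

The function $\rho=\max(|z|,|w|\e^{V(z)})-1$ is a negative continuous psh exhaustion function of $\Omega$. Every holomorphic function on $\Omega$ is the locally uniform sum of its Hartogs series $\sum f_n(z)w^n$, with $f_n$ holomorphic on $\D$. So $\Omega$ is a Runge domain, and the compact sets $E=\{\rho\le c\}$, $-1<c<0$, are polynomially convex.

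If $(z,w)\in E$ and $0<y<1$, then $(xz,yw)\in\{\rho<c\}$ for all $x<1$ close to $1$. Thus $E$ is the closure of $\{\rho<c\}$. The regularized extremal function of $E$ equals $-1$ on $\{\rho<c\}$. Since a segment is not thin at its endpoints, it equals $-1$ at the points $(z,yw)$, and then at $(z,w)$. So $\Omega$ is strongly regular.

\smallskip
\emph{Extension of the functions of $H^2(\Omega)$.} Let $f=\sum f_n(z)w^n$ with $\|f\|_{H^2}\le1$, and let $n\ge4$. The constants below are absolute. Comparison with the Green function of $\D\times\frac1{16}\D$ shows that $g<-1/n$ on:
\[
P_n=\{\max(|z|,16|w|)\le1-1/n\}.
\]
The closed balls of radius $1/(32n)$ centered in $P_n$ lie in $P_{2n}$, so Lemma~\ref{eval} gives $|f|\le Cn^2$ on $P_n$. By Cauchy's inequalities in $w$, and then in $z$:
\begin{equation}\label{der}
|f_n'(z)|\le Cn^3\,16^n\qquad\text{for }|z|\le1-2/n .
\end{equation}

If $\operatorname{dist}(z,S_n)\le\delta_n$, then $g(z,\cdot)$ is negative and subharmonic on the whole of $\D$, and is less than $-1/n$ for $|w|\le1/32$. By the maximum principle on the annulus $1/32<|w|<1$:
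\[
g(z,w)\le-\frac{\log(4/3)}{n\log32}<-\frac1{13n}\qquad\text{for }|w|\le3/4 .
\]
Lemma~\ref{eval}, with $\delta=\delta_n$, gives $|f(a,w)|\le Cn4^n$ for $a\in S_n$ and $|w|=1/2$. Hence $|f_n(a)|\le Cn8^n$ on $S_n$. Each point of the circle $|z|=1-2/n$ is within $\pi2^{-n}$ of $S_n$. So \eqref{der} and the maximum principle give:
\[
|f_n(z)|\le Cn^3\,8^n\qquad\text{for }|z|\le1-2/n .
\]
The coefficients $f_0,\dots,f_3$ are controlled by the bound on $P_4$. Therefore the Hartogs series of $f$ converges on the bidisk $\Delta=\frac12\D\times\frac19\D$. Its sum is bounded there by $C$, and equals $f$ on $\Delta\cap\Omega$. By Cauchy's inequalities, the Taylor polynomial $T_nf$ of $f$ at $0$, of total degree $<n$, satisfies:
\begin{equation}\label{taylor}
|f-T_nf|\le C(3/4)^n\qquad\text{on }\Omega\cap\tfrac34\Delta .
\end{equation}

\smallskip
\emph{The symbols.} Let:
\[
\phi_s(z,w)=\big(w/8,\ s\,z\,\e^{-k(w/8)}\big).
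\]
Its Jacobian does not vanish. Its range lies in $\{|z|\le1/8,\ |w|\le s\e^{-V(z)}\}$, which is a compact subset of $\Omega\cap\frac34\Delta$. The operator $f\mapsto(T_nf)\circ\phi_s$ has rank at most $n(n+1)/2<n^2$. So \eqref{taylor} and \eqref{hardy} give $a_{n^2}(C_{\phi_s})\le C(3/4)^n$, and $\beta_2^+(C_{\phi_s})\le3/4$.

Finally, the function:
\[
u(z,w)=\frac12\max\Big(\frac{\log|w|+V(z)}{2\log(1/s)},\,-1\Big)+\frac{|z|^2-1}2
\]
is psh on $\Omega$, with values in $[-1,0]$. For $|z|<1/4$, we use the coordinates $z$ and $\zeta=w\e^{k(z)}$, in which $\log|w|+V(z)=\log|\zeta|$. There, $(dd^cu)^2$ is the product of the area measure in $z$ and of the uniform measure of mass $2\pi/\log(1/s)$ on the circle $|\zeta|=s^2$. Since $\phi_s(\Omega)$ contains $\phi_s(\D\times\frac1{16}\D)=\{|z|<1/128,\ |\zeta|<s\}$, we get:
\[
\capa[\phi_s(\Omega)]\ge\frac{2\pi^2}{128^2\log(1/s)}\,\cdot
\]
This tends to infinity as $s\to1$, so $\Gamma_2[\phi_s(\Omega)]\to1$.
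\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BN} O.~F. Bandtlow and S.~Nivoche, New solution of a problem of Kolmogorov on width asymptotics in holomorphic function spaces, \emph{J. Eur. Math. Soc.} 24 (2022), doi:10.4171/JEMS/1148; arXiv:1906.00918.

\bibitem{BT} E.~Bedford and B.~A. Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.} 149 (1982), 1--40.

\bibitem{Ber} R.~Berman, Super Toeplitz operators on line bundles, \emph{J. Geom. Anal.} 16 (2006), 1--22; arXiv:math/0406032.

\bibitem{Dem} J.-P. Demailly, Mesures de Monge-Amp\`ere et mesures pluriharmoniques, \emph{Math. Z.} 194 (1987), 519--564.

\bibitem{Eng} M.~Engli\v{s}, Weighted Bergman kernels and quantization, \emph{Comm. Math. Phys.} 227 (2002), 211--241.

\bibitem{Fin} S.~Finski, Metric entropy of the space of holomorphic functions, arXiv:2607.18890 (2026).

\bibitem{Hor} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, third edition, North-Holland (1990).

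\bibitem{Kli} M.~Klimek, \emph{Pluripotential Theory}, Oxford University Press (1991).

\bibitem{LQR1} D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza, A spectral radius type formula for approximation numbers of composition operators, \emph{J. Funct. Anal.} 267 (2014), 4753--4774.

\bibitem{LQR} D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza, Pluricapacity and approximation numbers of composition operators, arXiv:1809.08864 (2018). Statements and numbering refer to this version.

\bibitem{Niv} S.~Nivoche, Proof of a conjecture of Zahariuta concerning a problem of Kolmogorov on the $\epsilon$-entropy, \emph{Invent. Math.} 158 (2004), 413--450.

\bibitem{PS} E.~A. Poletsky and M.~I. Stessin, Hardy and Bergman spaces on hyperconvex domains and their composition operators, \emph{Indiana Univ. Math. J.} 57 (2008), 2153--2201.

\bibitem{Sib} N.~Sibony, Prolongement des fonctions holomorphes born\'ees et m\'etrique de Carath\'eodory, \emph{Invent. Math.} 29 (1975), 205--230.

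\bibitem{Tian} G.~Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, \emph{J. Differential Geom.} 32 (1990), 99--130.

\bibitem{Zak} V.~Zakharyuta, Kolmogorov problem on widths asymptotics and pluripotential theory, in \emph{Functional Analysis and Complex Analysis}, Contemp. Math. 481, Amer. Math. Soc. (2009), 171--196.

\end{thebibliography}

\end{document}
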